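\documentclass[12pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage[left=3cm, right=2.5cm, top=3cm, bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Mod}[1]{{}_{#1}\mathcal{M}}
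\newcommand{\sw}[1]{_{(#1)}}

\title[Unital normal and noetherian gabi-algebras]{Unital normal gabi-algebras need not be bialgebras, but noetherian gabi-algebras are Hopf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A gabi-algebra is an algebra $A$ over a commutative ring $k$, together with a lifting of the internal hom of $\Mod{k}$ to a skew-closed structure on $\Mod{A}$. Berger, Saracco and Vercruysse proved that $A$ is a Hopf algebra when the lifted structure is both unital and associative normal. We study how much normality is needed. First, over every field we construct a unital normal gabi-algebra which admits no bialgebra structure at all. Thus the closed structure, in the sense of Eilenberg and Kelly, may lift although the monoidal one does not. Then we prove that no normality is needed if $A$ is left or right noetherian, or finitely generated as a $k$-module, or a PI algebra over a field. On such an algebra, every gabi-algebra structure comes from a Hopf algebra structure with bijective antipode.
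\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The modules over a Hopf algebra $H$ inherit two structures from the modules over the base ring $k$. One is the tensor product, on which $H$ acts through the comultiplication. The other is the internal hom, on which it acts by $(h.f)(m)=h\sw1f(S(h\sw2)m)$. Classical reconstruction theory starts from the former. Berger, Saracco and Vercruysse \cite{BSV} started from the latter. They showed that the liftings of the internal hom of $\Mod{k}$ to a skew-closed structure on $\Mod{A}$ are governed by an augmentation and an algebra map $A\to A\ot A\op$, subject to three axioms, and they called $A$ with these data a \emph{gabi-algebra}. Their main result \cite[Theorem 5.12]{BSV} identifies the gabi-algebra structures for which $\Mod{A}$ is \emph{normal} with the Hopf algebra structures on $A$.

Normality consists of two requirements. \emph{Unital normality} asks that the $A$-linear maps be exactly the invariants of the internal hom. This is what makes $\Mod{A}$ a closed category in the classical sense of Eilenberg and Kelly \cite{EK}. \emph{Associative normality} asks that the left adjoint of the internal hom be an associative tensor product. The second requirement alone forces $A$ to be Hopf: it amounts to the bijectivity of a canonical map \cite[Proposition 5.10]{BSV}, and Halbig, Saracco and Zorman \cite{HSZ} have shown that this bijectivity suffices. They have also found normal gabi-\emph{monads} which are not Hopf monads, but those do not come from algebras. Among algebras, the non-Hopf examples known to us arise from one-sided Hopf algebras. They are bialgebras, and they are not unital normal \cite[\S4.5]{BSV}.

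Two questions remain. Does a lifting of the closed structure, in the classical sense, force $A$ to be a Hopf algebra, or at least a bialgebra? And for which algebras can normality be dropped altogether? The answer to the first one is negative, even if one allows comultiplications unrelated to the given closed structure.

\begin{theorem*}[Theorem \ref{thm:counter}]
Over every field there is a unital normal gabi-algebra $A$ whose underlying algebra admits no bialgebra structure. In fact, there is no pair of algebra maps $\Delta\colon A\to A\ot A$ and $\chi\colon A\to k$ with $(\chi\ot\id)\Delta=\id=(\id\ot\chi)\Delta$.
\end{theorem*}

As for the second one, \cite{BSV} treats commutative gabi-algebras, and finite-dimensional ones whose antipode is assumed to be invertible. We remove the normality hypothesis from \cite[Theorem 5.12]{BSV} for a much larger class of algebras.

\begin{theorem*}[Theorems \ref{thm:noetherian} and \ref{thm:growth}]
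Let $A$ be an algebra over a commutative ring $k$, and assume one of the following:
\begin{enumerate}[label=(\alph*),leftmargin=1cm]
\item $A$ is left or right noetherian;
\item $A$ is finitely generated as a $k$-module;
\item $k$ is a field and $A$ satisfies a polynomial identity;
\item $k$ is a field and $A$ is weakly finite, of locally subexponential growth.
\end{enumerate}
Then every gabi-algebra structure on $A$ comes from a unique Hopf algebra structure, and the antipode of the latter is bijective.
\end{theorem*}

Both theorems rest on a close relation between gabi-algebras and the failure of bijectivity of antipodes. We prove that a gabi-algebra with bijective antipode is always Hopf, and we build our counterexamples from the Hopf algebras with non-bijective antipode of Takeuchi, Nichols and Schauenburg \cite{Ta,Ni,Sch}. In the other direction, (a) contains Skryabin's conjecture \cite{Sk} that a noetherian Hopf algebra over a field has bijective antipode, which was recently proved by Sciandra \cite{Sci}. We cannot simply quote that result, since a gabi-algebra has no comultiplication to begin with. We do borrow Sciandra's idea of looking at the common denominators of a finite-dimensional subcoalgebra, and we show that it works under the strong rank condition. For (c) and (d) we also adapt Skryabin's argument \cite{Sk} for the injectivity of the antipode of a weakly finite Hopf algebra.

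The plan is the following. In \S\ref{sec:gabi} we recall the definitions, derive some identities for the antipode and treat the case in which it is bijective. The counterexamples are in \S\ref{sec:counter}. In \S\ref{sec:Hopf} we describe the gabi-algebras with injective antipode over a field and prove the second theorem.

Throughout, $k$ is a commutative ring unless it is said to be a field, and unadorned tensor products are over $k$. We write $\Mod{A}$ for the category of left $A$-modules and $\Delta(h)=h\sw1\ot h\sw2$ for comultiplications. The antipode of a Hopf algebra is denoted by $S$ and is not assumed to be bijective.

\section{Gabi-algebras and their antipodes}\label{sec:gabi}

\subsection{Definitions and normality}

We begin with the notions from \cite{BSV} that we need.

\begin{definition}
A \emph{gabi-algebra} is a $k$-algebra $A$ with algebra maps $\eps\colon A\to k$ and $\delta\colon A\to A\ot A\op$, written $\delta(a)=a_+\ot a_-$, such that for all $a\in A$
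\begin{gather}
a_+\eps(a_-)=a, \tag{GA1}\label{GA1}\\
a_+a_-=\eps(a)1, \tag{GA2}\label{GA2}\\
a_{++}\ot a_{-+}\ot a_{--}a_{+-}=a_+\ot a_-\ot 1. \tag{GA3}\label{GA3}
\end{gather}
Its \emph{antipode} $\sigma\colon A\to A$ and its \emph{canonical map} $\beta\colon A\ot A\to A\ot A$ are
\[
\sigma(a)=\eps(a_+)a_-,\qquad \beta(a\ot b)=a_+\ot a_-b .
\]
A \emph{morphism} of gabi-algebras is an algebra map which preserves $\eps$ and $\delta$.
\end{definition}

The antipode is unital and anti-multiplicative, and $\eps\sigma=\eps$. By \cite[Theorem 3.12]{BSV}, gabi-algebra structures on $A$ correspond to liftings of the closed structure of $\Mod{k}$ to a skew-closed structure on $\Mod{A}$. The action on $\Hom_k(X,Y)$ is $(a.f)(x)=a_+f(a_-x)$. The lifted structure is always right normal, so it is unital normal precisely when it is left normal. Explicitly, this means the following.

\begin{definition}
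A gabi-algebra $A$ is \emph{unital normal} if, for all $X,Y$ in $\Mod{A}$, every $k$-linear map $f\colon X\to Y$ satisfying $a.f=\eps(a)f$ for all $a\in A$ is $A$-linear.
\end{definition}

A Hopf algebra is a gabi-algebra with $\delta(a)=a\sw1\ot S(a\sw2)$ and $\sigma=S$. It is unital normal, because an invariant $f$ satisfies $f(ax)=a\sw1f(S(a\sw2)a\sw3x)=af(x)$. We say that a gabi-algebra \emph{is Hopf} if it arises in this way. The next result is known.

\begin{proposition}[\cite{BSV,HSZ}]\label{prop:beta}
A gabi-algebra is Hopf if and only if $\beta$ is bijective. In this case the Hopf algebra structure is unique, and $\Delta(a)=\beta^{-1}(a\ot1)$.
\end{proposition}

\begin{proof}
For a Hopf algebra, $\beta$ is the inverse of the Galois map $a\ot b\mapsto a\sw1\ot a\sw2b$. Conversely, let $\beta$ be bijective and put $\Delta(a)=\beta^{-1}(a\ot 1)$. By \cite[Theorem 5.3]{BSV}, $(A,\Delta,\eps,\sigma)$ is a Hopf algebra provided that $(\eps\ot\id)\Delta=\id$. This holds because, by \eqref{GA2}, $\beta$ followed by the multiplication is $\eps\ot\id$. Being right $A$-linear, $\beta^{-1}$ is the Galois map of this Hopf algebra, whence $\delta(a)=a\sw1\ot\sigma(a\sw2)$.
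\end{proof}

\subsection{Identities for the antipode}

Although $A$ has no comultiplication, $\sigma$ behaves much like an anti-coalgebra map.

\begin{lemma}\label{lem:identities}
In any gabi-algebra $A$ we have, for all $a\in A$,
\begin{gather}
a_{++}\ot\sigma(a_-)a_{+-}=a\ot1, \label{eq:I1}\\
a_{-+}\ot a_{--}\sigma(a_+)=\sigma(a)\ot 1, \label{eq:I2}\\
a_+\ot a_{-+}\ot a_{--}=a_{++}\ot a_-\ot\sigma(a_{+-}), \label{eq:I3}\\
\delta(\sigma(a))=a_-\ot\sigma^2(a_+). \label{eq:I4}
\end{gather}
In particular, $\sigma^2$ is a morphism of gabi-algebras. Moreover, the map $\gamma\colon A\ot A\to A\ot A$, $a\ot b\mapsto a_+\ot\sigma(b)a_-$, satisfies
\begin{equation}\label{eq:gamma}
\gamma\circ\beta=\id\ot\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Applying $\eps$ to the second leg of \eqref{GA3} gives \eqref{eq:I1}, and applying it to the first leg gives \eqref{eq:I2}. By \eqref{eq:I1},
\[
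\gamma\beta(a\ot b)=a_{++}\ot\sigma(b)\sigma(a_-)a_{+-}=a\ot\sigma(b),
\]
which is \eqref{eq:gamma}. Axiom \eqref{GA3} can be written as
\[
(\id\ot\beta)(a_{++}\ot a_-\ot a_{+-})=a_+\ot a_-\ot1,
\]
and applying $\id\ot\gamma$ to it yields \eqref{eq:I3}. We obtain \eqref{eq:I4} by applying $\eps$ to the first leg of \eqref{eq:I3}. Using \eqref{eq:I4} twice, we find $\delta(\sigma^2(a))=\sigma^2(a_+)\ot\sigma^2(a_-)$.
\end{proof}

\begin{lemma}\label{lem:descent}
If $a_+\ot\sigma^n(a_-)=a\ot1$ for some $n\ge0$, then $a=\eps(a)1$.
\end{lemma}

\begin{proof}
For $n=0$ this follows from \eqref{GA2}. Let $n\geq1$ and apply $\id\ot\sigma^{n-1}$ to \eqref{eq:I1}. According to the parity of $n$, this shows that $a\ot 1$ equals
\[
a_{++}\ot\sigma^n(a_-)\,\sigma^{n-1}(a_{+-})\qquad\text{or}\qquad a_{++}\ot\sigma^{n-1}(a_{+-})\,\sigma^n(a_-).
\]
By the hypothesis, both expressions are equal to $a_+\ot\sigma^{n-1}(a_-)$. We conclude by induction.
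\end{proof}

\subsection{Gabi-algebras with bijective antipode are Hopf}

The implication from (2) to (1) below was proved in \cite[Corollary 5.4]{BSV} for finite-dimensional algebras over a field.

\begin{theorem}\label{thm:bijective}
For a gabi-algebra $A$ the following are equivalent:
\begin{enumerate}[leftmargin=1cm]
\item $A$ is Hopf, with bijective antipode;
\item $\sigma$ is bijective;
\item for some $n\ge0$, $\sigma$ maps $\sigma^n(A)$ bijectively onto itself.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (3). Assume (2). Then $\beta$ is injective by \eqref{eq:gamma}. It is surjective because $\beta(a_-\ot\sigma(a_+)b)=\sigma(a)\ot b$ by \eqref{eq:I2}. So (1) follows from Proposition \ref{prop:beta}.

Assume (3). We may take $n$ even. Put $H=\sigma^n(A)$, so that $A=H\oplus\ker\sigma^n$. By Lemma \ref{lem:identities}, $H$ is a gabi-subalgebra. Its antipode $S=\sigma|_H$ is bijective, so $H$ is Hopf by the above. The map $\pi=S^{-n}\sigma^n\colon A\to H$ is a morphism of gabi-algebras which is the identity on $H$. Define an algebra map
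\[
\rho\colon A\to A\ot H,\qquad \rho(a)=a_{[0]}\ot a_{[1]}\coloneqq a_+\ot S^{-1}\pi(a_-).
\]
It restricts to $\Delta$ on $H$ and it is counital by \eqref{GA1}. Applying $\id\ot\pi\ot\pi$ to \eqref{eq:I3} gives
\[
a_{[0]}\ot S(a_{[1](2)})\ot S^2(a_{[1](1)})=a_{[0][0]}\ot S(a_{[1]})\ot S^2(a_{[0][1]}),
\]
so $\rho$ is coassociative. Thus $A$ is a right Hopf module over $H$, and the fundamental theorem of Hopf modules gives $A=A^{\mathrm{co}H}H$. A coinvariant element $a$ satisfies $a_+\ot\sigma^n(a_-)=a\ot1$, hence it is a scalar by Lemma \ref{lem:descent}. Therefore $A=H$, and (2) holds.
\end{proof}

\begin{remark}
A double gabi-algebra in the sense of \cite[Lemma 5.5]{BSV} has bijective antipode \cite[Lemma 5.6]{BSV}. Hence it is Hopf, without the finiteness assumption of \cite[Corollary 5.7]{BSV}.
\end{remark}

\section{Unital normality is not enough}\label{sec:counter}

In this section $k$ is a field. We use two known facts: over any field there is a Hopf algebra whose antipode is surjective but not injective \cite{Sch}, and there is one whose antipode is injective but not surjective \cite{Ta,Ni}. See \cite{Ch} for an account of both.

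\subsection{Quotients of Hopf algebras}

An ideal of a Hopf algebra can be compatible with $\delta$ without being a coideal. This is our source of unital normal gabi-algebras.

\begin{lemma}\label{lem:quotient}
Let $B$ be a Hopf algebra and let $I$ be an ideal with $\eps(I)=0$ and $\delta(I)\subseteq I\ot B$.
\begin{enumerate}[leftmargin=1cm]
\item $A=B/I$ is a unital normal gabi-algebra with surjective canonical map.
\item For every algebra map $\chi\colon A\to k$ there is an algebra automorphism $\omega$ of $A$ with $\eps\omega=\chi$.
\end{enumerate}
The ideal $I=\ker S$ satisfies the hypotheses.
\end{lemma}

\begin{proof}
(1) The maps $\eps$ and $\delta$ descend to $A$, and the axioms and the surjectivity of $\beta$ are inherited. If $X,Y$ are $A$-modules, the action of $B$ on $\Hom_k(X,Y)$ factors through that of $A$. So an $A$-invariant map is $B$-invariant, hence $B$-linear, hence $A$-linear.

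(2) The algebra maps $\phi\colon B\to k$ form a group under convolution, in which the inverse of $\phi$ is $\phi S$. In particular $\phi S^2=\phi$. The map $\omega_\phi(b)=b\sw1\phi(b\sw2)$ is an automorphism of $B$, with inverse $\omega_{\phi S}$, and $\eps\omega_\phi=\phi$. Since $\omega_\phi=(\id\ot\phi S)\delta$, all these automorphisms preserve $I$, so they induce automorphisms of $A$. Take for $\phi$ the composite of $B\to A$ and $\chi$.

Finally, if $S(b)=0$ then $\eps(b)=0$ and $S(b\sw1)\ot S(b\sw2)=0$. Hence $\delta(b)$ lies in $\ker(S\ot\id)=\ker S\ot B$.
\end{proof}

\subsection{A unital normal gabi-algebra which is not a bialgebra}

Let $L$ be a Hopf algebra whose antipode is not injective. Consider the free product of algebras
\[
P=L*k\langle t_1,t_2,t_3,\dots\rangle .
\]
It is a Hopf algebra in which $L$ is a Hopf subalgebra and the $t_j$ are primitive. If $T$ denotes the span of the $t_j$, then multiplication gives an isomorphism of vector spaces
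\begin{equation}\label{eq:freeproduct}
P\cong\bigoplus_{r\geq0}L\ot(T\ot L)^{\ot r}.
\end{equation}
Let $N$ be the kernel of the antipode of $P$. Since $\delta(N)\subseteq N\ot P$, the ideal $N\ot N$ of the Hopf algebra $P\ot P$ satisfies the hypotheses of Lemma \ref{lem:quotient}.

\begin{theorem}\label{thm:counter}
The algebra $A=(P\ot P)/(N\ot N)$ is a unital normal gabi-algebra. There are no algebra maps $\Delta'\colon A\to A\ot A$ and $\chi\colon A\to k$ such that
\[
(\chi\ot\id)\Delta'=\id=(\id\ot\chi)\Delta'.
\]
In particular, $A$ admits no bialgebra structure. If the antipode of $L$ is surjective, then so is that of $A$.
\end{theorem}

\begin{proof}
The first claim is Lemma \ref{lem:quotient}(1). For the last one, if $S(L)=L$ then $S(P)$ is a subalgebra containing $L$ and all $t_j$, so $S(P)=P$, and the antipode of $A$ is induced by $S\ot S$.

Suppose that $\Delta'$ and $\chi$ exist. After transporting them along the automorphism of Lemma \ref{lem:quotient}(2), we may assume that $\chi=\eps$. As $\eps(N)=0$, the maps $\id\ot\eps$ and $\eps\ot\id$ induce algebra maps $\pi_1,\pi_2\colon A\to P$. Put $\psi=(\pi_1\ot\pi_2)\Delta'$ and define algebra maps $\psi_1,\psi_2\colon P\to P\ot P$ by
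\[
\psi_1(p)=\psi\big(\overline{p\ot1}\big),\qquad \psi_2(p)=\psi\big(\overline{1\ot p}\big).
\]
Their images commute with each other. The definition of $A$ and the counitality of $\Delta'$ give
\begin{equation}\label{eq:psi}
\psi_1(N)\psi_2(N)=0,\qquad(\id\ot\eps)\psi_1=\id_P,\qquad(\eps\ot\id)\psi_2=\id_P .
\end{equation}

Choose $0\ne n\in L$ with $S(n)=0$, and put $m=t_1n$. Both $n$ and $m$ lie in $N$. Under \eqref{eq:freeproduct}, right multiplication by $m$ is the map $z\mapsto z\ot t_1\ot n$, which is injective. Hence right multiplication by $1\ot m$ is injective on $P\ot P$.

The element $\psi_2(m)$ involves only finitely many of the $t_j$. Let $t$ be one which does not occur, and let $D\colon P\to P$ be the Fox derivative with respect to $t$. That is, $D$ is the linear map for which
\[
P\to M_2(P),\qquad p\mapsto\begin{pmatrix}p&D(p)\\0&\eps(p)\end{pmatrix},
\]
is the algebra map determined by $D(t)=1$, $D(L)=0$ and $D(t_j)=0$ for $t_j\neq t$. Then $D(pq)=pD(q)+D(p)\eps(q)$, so the endomorphism $\partial=D\ot\id$ of $P\ot P$ satisfies
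\[
\partial(vw)=v\,\partial(w)+\partial(v)\,\big(1\ot(\eps\ot\id)(w)\big)\qquad\text{for all }v,w\in P\ot P .
\]
By the choice of $t$ we have $\partial(\psi_2(m))=0$. Put $u=\partial(\psi_1(t))$. By \eqref{eq:psi},
\[
(\id\ot\eps)(u)=D(t)=1 .
\]
Applying $\partial$ to the equality $\psi_2(m)\psi_1(t)=\psi_1(t)\psi_2(m)$ and using \eqref{eq:psi} again, we obtain
\[
\psi_2(m)\,u=u\,(1\ot m).
\]
Therefore
\[
\psi_1(n)\,u\,(1\ot m)=\psi_1(n)\psi_2(m)\,u=0,
\]
and so $\psi_1(n)u=0$. Applying the algebra map $\id\ot\eps$ gives $n=0$, a contradiction.
\end{proof}

\begin{corollary}
Over every field there is an algebra $A$ such that $\Mod{A}$ is a closed category in the sense of Eilenberg and Kelly, with strict closed forgetful functor to $\Mod{k}$, but $\Mod{A}$ has no monoidal structure for which the forgetful functor is strict monoidal.
\end{corollary}

\begin{proof}
Such monoidal structures correspond to bialgebra structures on $A$, by \cite{Pa}.
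\end{proof}

\subsection{An example with injective antipode}

Theorem \ref{thm:counter} shows that surjectivity of $\sigma$ and $\beta$ does not make a unital normal gabi-algebra Hopf. Injectivity does not either, so neither half of bijectivity can be dropped from Proposition \ref{prop:beta} or Theorem \ref{thm:bijective}.

\begin{example}
Let $L$ be a Hopf algebra whose antipode is injective but not surjective, and put $H=L\ot L^{\mathrm{op,cop}}$. Let $S_0$ be the antipode of $H$ and let $S_1(l\ot l')=l'\ot S^2(l)$. Both $S_0$ and $S_1$ are injective anti-bialgebra maps $H\to H$, and
\begin{equation}\label{eq:Sij}
S_jS_i=S_{i+j}S_0\qquad\text{for } i,j\in\mathbb Z/2 .
\end{equation}
Let $A=H\times H=He_0\oplus He_1$, where $e_0,e_1$ are the two obvious central idempotents. Define algebra maps $\eps\colon A\to k$ and $\delta\colon A\to A\ot A\op$ by
\[
\eps(he_0)=\eps(h),\qquad\eps(he_1)=0,\qquad \delta(he_i)=\sum_{j\in\mathbb Z/2}h\sw1e_{i+j}\ot S_i(h\sw2)e_j .
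\]
Axioms \eqref{GA1} and \eqref{GA2} are immediate. For $a=he_i$, the left-hand side of \eqref{GA3} is
\[
\sum_{j,r\in\mathbb Z/2}h\sw1e_{i+j+r}\ot S_i(h\sw4)e_{j+r}\ot S_jS_i(h\sw3)\,S_{i+j}(h\sw2)e_r .
\]
By \eqref{eq:Sij} the third leg is $S_{i+j}\big(h\sw2S_0(h\sw3)\big)e_r$, so the sum collapses to $\delta(a)\ot1$. Thus $A$ is a gabi-algebra. Its antipode $\sigma(he_i)=S_i(h)e_i$ is injective, and hence so is $\beta$, by \eqref{eq:gamma}.

Let $f$ be an invariant map between $A$-modules. Then $f=e_0.f=e_0fe_0+e_1fe_1$, so $f$ commutes with $e_0$ and $e_1$. Invariance under $He_0$ now says that $h\sw1fS_0(h\sw2)=\eps(h)f$, so $f$ is $H$-linear. Therefore $A$ is unital normal.

If $A$ were Hopf, we would have $\delta(A)\subseteq A\ot\sigma(A)$. The component of $\delta(he_1)$ in $He_1\ot He_0$ would then give $S_1(H)\subseteq S_0(H)$, that is, $L\ot S^2(L)\subseteq S(L)\ot S(L)$. This is false, because $S(L)\ne L$.
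\end{example}

\section{When is normality superfluous?}\label{sec:Hopf}

By Theorem \ref{thm:bijective}, our task is to find conditions on the underlying algebra which force $\sigma$ to be bijective.

\subsection{Injective antipodes and coideal subalgebras}

Gabi-algebras with injective antipode admit a complete description in Hopf-algebraic terms. The direct limit in the proof is the one used by Schauenburg \cite{Sch} for Hopf algebras.

\begin{proposition}\label{prop:sandwich}
Let $k$ be a field. The gabi-algebras with injective antipode are exactly the right coideal subalgebras $A$ of Hopf algebras $B$ with injective antipode such that
\[
S(B)\subseteq A\subseteq B,
\]
with the restrictions of $\eps$ and $\delta$. One can take $B$ to be a Hopf subalgebra of a Hopf algebra $H$ with bijective antipode.
\end{proposition}

\begin{proof}
If $\Delta(A)\subseteq A\ot B$ and $S(B)\subseteq A$, then $\delta(A)\subseteq A\ot A$. So $A$ is a gabi-subalgebra of $B$, with antipode $S|_A$.

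Conversely, let $\sigma$ be injective, and let $H$ be the direct limit of the sequence
\[
A\xrightarrow{\ \sigma^2\ }A\xrightarrow{\ \sigma^2\ }A\xrightarrow{\ \sigma^2\ }\cdots
\]
of injective morphisms of gabi-algebras. It is a gabi-algebra, which contains $A$ as the first term. The square of its antipode is bijective by construction, so $H$ is Hopf by Theorem \ref{thm:bijective}. For $a\in A$ we have $\Delta(a)=a_+\ot S^{-1}(a_-)$, hence $A$ is a right coideal of $H$. The smallest subspace $C\subseteq H$ with $\Delta(A)\subseteq A\ot C$ is the coefficient coalgebra of this comodule. It is a subcoalgebra with $S(C)\subseteq A\subseteq C$. The subalgebra $B$ generated by $C$ is then a sub-bialgebra with $S(B)\subseteq A\subseteq B$.
\end{proof}

\subsection{The strong rank condition}

A ring $R$ satisfies the \emph{right strong rank condition} if for no $n$ is there an injective map of right $R$-modules $R^{n+1}\to R^n$. The left version is defined symmetrically. A non-zero ring which is noetherian on one side satisfies the condition on that side \cite[\S1D]{Lam}.

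The last step of the next proof is a variant of the denominator argument of \cite[Proposition 3.2 and \S5]{Sci}. The first step is the usual linearization trick for matrices.

\begin{theorem}\label{thm:src}
Let $A$ be a gabi-algebra over a field, with injective antipode. If $A$ satisfies the left or the right strong rank condition, then $\sigma$ is bijective.
\end{theorem}

\begin{proof}
Take $B\subseteq H$ as in Proposition \ref{prop:sandwich} and put $K=S(B)$. This is a Hopf subalgebra, isomorphic to $B\op$ as an algebra, and $K\subseteq A\subseteq B$. It is enough to prove that $K=B$.

Every finite subset of $B$ lies in a non-zero finite-dimensional subcoalgebra $C$. Such a $C$ is spanned by the entries of a $d\times d$ matrix $x$ with $\Delta(x_{ij})=\sum_lx_{il}\ot x_{lj}$ and $\eps(x)$ the identity matrix. By the antipode axioms, $x$ is invertible and its inverse $y=(S(x_{ij}))$ has entries in $K$.

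\emph{Step 1. If a subalgebra $R$ with $K\subseteq R\subseteq B$ satisfies the strong rank condition on one side, then so does $B$, on the same side.} We treat the right-hand case; for the other one, use rows instead of columns. Suppose that an $n\times(n+1)$ matrix $M$ over $B$ is injective on columns, and choose $C$ containing its entries. Then $M=\sum_\alpha p_\alpha xq_\alpha$ for finitely many matrices $p_\alpha,q_\alpha$ over $k$. Hence $M=pY^{-1}q$, where $p,q$ are matrices over $k$ and $Y$ is a block diagonal sum of copies of $y$. The matrix
\[
\begin{pmatrix}Y&q\\p&0\end{pmatrix}
\]
has entries in $K$, and it has one more column than it has rows. If it kills a column $(\xi,\eta)$ over $B$, then $\xi=-Y^{-1}q\eta$ and $M\eta=0$, so $\eta=0$ and $\xi=0$. In particular it is injective on columns over $R$, a contradiction.

\emph{Step 2. $K$ satisfies the right strong rank condition.} By Step 1 with $R=A$, the algebra $B$ satisfies the condition on one side. So $K\cong B\op$ satisfies it on the other side. By Step 1 with $R=K$, the algebra $B$ satisfies it on both sides, and therefore so does $K$.

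\emph{Step 3. $K=B$.} Fix $C$, $x$ and $y$ as above, and consider the right ideal of $K$
\[
I=\{a\in K\mid Ca\subseteq K\}.
\]
By Step 2, the right $K$-linear map
\[
K\oplus M_d(K)\to M_d(K),\qquad(a,Z)\mapsto a1_d-yZ,
\]
has a non-zero element $(a,Z)$ in its kernel. Then $Z_{ij}=x_{ij}a$ for all $i,j$, so $0\neq a\in I$.

For any $a\in I$ and $c\in C$ we have $\Delta(c\sw1a)\ot c\sw2\in K\ot K\ot B$. Computing in $H$, where $S$ is invertible, we deduce that
\[
ca\sw1\ot a\sw2=c\sw1a\sw1\ot S^{-1}(c\sw3)c\sw2a\sw2\in K\ot H .
\]
Hence $\Delta(I)\subseteq I\ot K$. The counit cannot vanish on a non-zero right coideal, so there is $a\in I$ with $\eps(a)=1$. Then $1=a\sw1S(a\sw2)\in IK\subseteq I$, which means that $C\subseteq K$. As $C$ was arbitrary, $K=B$.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $A$ be a gabi-algebra over a field. Suppose that, for some even $n$, we have $\ker\sigma^n=\ker\sigma^{n+1}$ and the algebra $\sigma^n(A)$ satisfies the left or the right strong rank condition. Then $A$ is Hopf, with bijective antipode.
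\end{corollary}

\begin{proof}
The gabi-subalgebra $\sigma^n(A)$ has injective antipode, which is bijective by Theorem \ref{thm:src}. Now apply Theorem \ref{thm:bijective}.
\end{proof}

\subsection{Noetherian gabi-algebras are Hopf}

We return to an arbitrary commutative base ring. If $k'$ is a commutative $k$-algebra, then $A\ot k'$ is a gabi-algebra over $k'$ with antipode $\sigma\ot k'$.

\begin{theorem}\label{thm:noetherian}
Let $A$ be an algebra over a commutative ring $k$. Suppose that $A$ is left or right noetherian, or that it is finitely generated as a $k$-module. Then every gabi-algebra structure on $A$ comes from a unique Hopf algebra structure, whose antipode is bijective.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:beta} and Theorem \ref{thm:bijective}, we only have to show that $\sigma$ is bijective. Put $Q=\coker\sigma$.

Suppose first that $k$ is a field and that $A$ is noetherian on one side. The ascending chain of ideals $\ker\sigma^n$ stabilizes. For even $n$, the algebra $\sigma^n(A)$ is a non-zero quotient of $A$, hence noetherian on one side. So Corollary \ref{cor:criterion} applies.

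Next, let $k$ be arbitrary and let $A$ be a finitely generated $k$-module. For every maximal ideal $\mathfrak m$ of $k$, the antipode of $A/\mathfrak mA$ is bijective by the first case, so $Q=\mathfrak mQ$. By Nakayama's lemma, $Q=0$. A surjective endomorphism of a finitely generated module over a commutative ring is injective, so $\sigma$ is bijective.

Finally, let $k$ be arbitrary and let $A$ be noetherian on one side. Then $k\cong A/\ker\eps$ is noetherian. Suppose that $\sigma$ is not bijective. Choose an ideal $\mathfrak a$ of $k$ maximal among those for which the antipode of $A/\mathfrak aA$ is not bijective, and replace $k$ and $A$ by $k/\mathfrak a$ and $A/\mathfrak aA$. Now $k\neq0$, and the antipode of $A/sA$ is bijective for every non-zero $s\in k$. In particular $Q=sQ$ for all such $s$. We claim that $Q=0$.

If $ss'=0$ for non-zero $s,s'\in k$, then $Q=sQ=ss'Q=0$. So let $k$ be a domain, with field of fractions $F$. The algebra $A\ot F$ is noetherian on one side, so its antipode is bijective by the first case, and $Q$ is a torsion $k$-module. The $k$-torsion $T$ of $A$ is an ideal. It is finitely generated on one side, so $tT=0$ for some non-zero $t\in k$. Given $a\in A$, choose $s\ne0$ and $b\in A$ with $sa=\sigma(b)$. Since the antipode of $A/sA$ is injective, $b=sb'$ for some $b'\in A$. Then $a-\sigma(b')\in T$, so $ta\in\sigma(A)$. Hence $Q=tQ=0$, as claimed.

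Thus $\sigma^2$ is a surjective ring endomorphism of $A$. By the ascending chain condition on ideals it is injective, a contradiction.
\end{proof}

\subsection{Gabi-algebras with a polynomial identity are Hopf}

A ring $R$ is \emph{weakly finite} if $uv=1$ implies $vu=1$ in all matrix rings $M_d(R)$. Equivalently, every surjective endomorphism of a finitely generated free $R$-module is bijective. The condition is left-right symmetric. Skryabin proved that a weakly finite Hopf algebra has injective antipode \cite[Theorem A]{Sk}. The following substitute is all we need.

\begin{lemma}\label{lem:weakly}
If $A$ is a weakly finite gabi-algebra over a field, then $\ker\sigma^2=\ker\sigma^3$.
\end{lemma}

\begin{proof}
Let $0\neq a\in A$. Write $\delta(a)=\sum_l v_l\ot w_l$ with the $v_l$ linearly independent, and let $W$ be the span of the $w_l$. Then $\sigma(a)\in W$, and \eqref{eq:I3} shows that $\delta(W)\subseteq W\ot A$. Put $E=\End_k(W)$. There are linearly independent $f_i\in E$ and elements $b_i\in A$ such that
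\[
\delta(w)=\sum_if_i(w)\ot b_i\qquad\text{for all }w\in W.
\]
We choose this expression of minimal length, so that the $b_i$ are linearly independent too. As $\sigma^2(a)\in\sigma(W)$ is a linear combination of the $b_i$, it suffices to prove that the $\sigma(b_i)$ are linearly independent.

Put $y_r=\sum_if_i\ot\sigma^r(b_i)$ and let $Y_r\subseteq E$ be the smallest subspace with $y_r\in Y_r\ot A$. Then $Y_0\supseteq Y_1\supseteq\cdots$, and $1\in Y_r$ by \eqref{GA1}. What we want is $Y_1=Y_0$. Denote by $E_r$ the subalgebra of $E$ generated by $Y_r$. For elements of $W$, the identities \eqref{eq:I1} and \eqref{eq:I3} read
\[
\sum_{i,j}f_jf_i\ot\sigma(b_i)b_j=1\ot1,\qquad \sum_if_i\ot\delta(b_i)=\sum_{i,j}f_jf_i\ot b_i\ot\sigma(b_j).
\]
Apply $\id\ot\sigma^2\ot\sigma^2$ to the second one. The left-hand side becomes $(\id\ot\delta)(y_2)$, which lies in $Y_2\ot A\ot A$. Evaluating linear forms on the last two legs, we get $Y_3Y_2\subseteq Y_2$. Hence $E_3\subseteq Y_2$.

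Applying $\id\ot\sigma^r$ to the first one gives $y_ry_{r+1}=1$ in $E\ot R$, where $R=A\op$ for even $r$ and $R=A$ for odd $r$. By weak finiteness, also $y_{r+1}y_r=1$. So left multiplication by $y_{r+1}$ is an automorphism of the right $R$-module $E\ot R$, and it maps $E_{r+1}\ot R$ into itself. The induced endomorphism of the free module $(E/E_{r+1})\ot R$ is surjective, hence injective. It kills the class of $y_r$, because $y_{r+1}y_r=1\in E_{r+1}\ot R$. Therefore $Y_r\subseteq E_{r+1}$ for all $r$, and
\[
Y_0\subseteq E_1\subseteq E_2\subseteq E_3\subseteq Y_2\subseteq Y_1 . \qedhere
\]
\end{proof}

An algebra over a field has \emph{locally subexponential growth} if $(\dim U^j)^{1/j}\to1$ for every finite-dimensional subspace $U$ containing $1$. This holds, for instance, if its Gelfand--Kirillov dimension is finite.

\begin{theorem}\label{thm:growth}
Let $A$ be an algebra over a field. Suppose that $A$ is weakly finite and of locally subexponential growth, or that it satisfies a polynomial identity. Then every gabi-algebra structure on $A$ comes from a unique Hopf algebra structure, whose antipode is bijective.
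\end{theorem}

\begin{proof}
The second hypothesis implies the first. Indeed, finitely generated PI algebras have finite Gelfand--Kirillov dimension \cite{Be}. Moreover, matrix algebras over a PI algebra are PI, whereas a relation $uv=1\neq vu$ produces systems of matrix units of every size.

Assume the first hypothesis. By Lemma \ref{lem:weakly} and Corollary \ref{cor:criterion}, it is enough to check the right strong rank condition for the subalgebra $R=\sigma^2(A)$. Suppose that a matrix with entries in a finite-dimensional subspace $U\subseteq R$ containing $1$ defines an injective map $R^{n+1}\to R^n$. Then $(n+1)\dim U^j\le n\dim U^{j+1}$ for all $j$, so $\dim U^j$ grows exponentially. This is a contradiction.
\end{proof}

\begin{remark}
A ring of finite uniform dimension on one side is weakly finite and satisfies the strong rank condition on that side. Together with \cite[Theorem A]{Sk}, Theorem \ref{thm:src} therefore contains the full result of \cite[Theorem 6.1]{Sci}: a Hopf algebra over a field which has finite uniform dimension on one side has bijective antipode. We do not know whether finite uniform dimension suffices for a gabi-algebra whose antipode is not assumed to be injective, nor whether weak finiteness can be omitted from Theorem \ref{thm:growth}.
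\end{remark}

\end{document}
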